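\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\title{The polytopes of highest rank for $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all sufficiently large $n$, we list the string C-groups of rank $\lfloor\frac{n-1}{2}\rfloor$ for the alternating group $A_n$. Up to isomorphism and duality there are $\frac{5n+8}{4}$, $\frac{n+7}{2}$, $\frac{n+4}{2}$ or $\frac{n-3}{2}$ of them, according as $n\equiv0,1,2$ or $3\pmod 4$. None is self-dual.
\end{abstract}
\maketitle

\section{Introduction}

Let $\G$ be a group generated by involutions $\rho_0,\ldots,\rho_{r-1}$, where $\rho_i$ and $\rho_j$ commute if $|i-j|>1$. It is a \emph{string C-group of rank $r$} if the $\rho_i$ are distinct and have the \emph{intersection property}
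\[\langle\rho_i:i\in I\rangle\cap\langle\rho_i:i\in J\rangle=\langle\rho_i:i\in I\cap J\rangle\quad\text{for all }I,J.\]
Reversing the order of the generators gives the \emph{dual}. String C-groups correspond to abstract regular polytopes \cite[Section 2E]{ARP}. We write $\G_i$ for the subgroup generated by the $\rho_h$ with $h\ne i$. The subgroups $\G_{<i}$, $\G_{\ge i}$, $\G_{[i,j]}$ and so on are generated by the $\rho_h$ with $h$ in the indicated range, and $D_i:=\langle\rho_i,\rho_{i+1}\rangle$.

Fernandes, Leemans and Mixer \cite{flm,flm2} constructed string C-groups of rank $\lfloor\frac{n-1}{2}\rfloor$ for $A_n$ with $n\ge12$. With Cameron they proved that no higher rank occurs \cite{CFLM}. All ranks from $3$ up to this one occur \cite{FL,Mixer}, and a bound that does not assume the intersection property is given in \cite{AFS}. For $S_n$, Cameron, Fernandes and Leemans \cite{CFL} showed that the number of string C-groups of rank $n-\kappa$ is eventually constant. They also treated the string C-groups of highest rank for $A_n$ when $n$ is odd and a $2$-fracture graph exists, and they noted that the general classification was open. The enumeration problem is posed in \cite{survey}. Recently Cunningham and Mixer \cite{CM} observed that, for $13\le n\le19$, no self-dual example has the highest rank.

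In this paper we obtain the classification for large $n$. To state it, take points $a,b,c,d,e$ and $u_i,v_i$ for $i\le r$, and put
\[s_i:=(u_i\,u_{i+1})(v_i\,v_{i+1}),\qquad \tau_i:=(u_i\,v_i),\qquad z_i:=\tau_i\tau_{i+1}\cdots\tau_r.\]
A \emph{head} is a sequence $\rho_0,\ldots,\rho_{q+1}$ from Table~\ref{heads}, with $r$ of the parity shown. The starred heads are called \emph{open} and the others \emph{closed}. A \emph{tail} is a sequence $\rho_{q+2},\ldots,\rho_{r-1}$. In the \emph{plain} tail, $\rho_i=s_i$ for all these $i$. The other tails differ from it only as follows.
\begin{itemize}
\item[(T$_t$)] $\rho_t=s_tz_{t+2}$, for one $t$ with $q+2\le t\le r-3$ and $r-t$ odd.
\item[(B)] $\rho_{r-3}=s_{r-3}s_{r-1}$ and $\rho_{r-1}=z_{r-1}$.
\item[(C)] $\rho_{r-3}=s_{r-3}s_{r-1}$ and $\rho_{r-1}=s_{r-1}z_{r-1}$.
\end{itemize}
A head and a tail together move $2r+1$ points for heads 1--8, and $2r+2$ points for heads 9--24.

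\begin{table}
\begin{small}
\[\begin{array}{|l|c|c|l|l|l|l|}
\hline
\#&q&r&\rho_0&\rho_1&\rho_2&\rho_3,\ \rho_4\\ \hline
1&0&\text{even}&(av_1)z_2&s_1&&\\
2&0&\text{even}&(av_1)z_2&s_1z_3&&\\
3&1&\text{even}&(ab)z_2&(av_2)(bc)&s_2&\\
4&2&\text{even}&(ab)(cd)&(av_2)(bc)z_3&(cd)(v_2v_3)&s_3\\
5^*&2&\text{any}&(ab)(cd)&(av_2)(bc)&(ab)(v_2v_3)&s_3\\
6^*&2&\text{any}&(ab)(cd)&(av_2)(bc)&(cd)(v_2v_3)&s_3\\
7&2&\text{even}&(ab)(cd)&(av_2)(bc)&(ab)(v_2v_3)&s_3z_5\\
8&2&\text{even}&(ab)(cd)&(av_2)(bc)&(cd)(v_2v_3)&s_3z_5\\ \hline
9^*&1&\text{any}&(ab)(cd)&(av_2)(bc)&s_2&\\
10^*&1&\text{odd}&(ab)(cd)z_2&(av_2)(bc)&s_2&\\
11&1&\text{odd}&(ab)(cd)&(av_2)(bc)&s_2z_4&\\
12&1&\text{even}&(ab)(cd)&(av_2)(bc)&(ab)s_2z_4&\\
13&1&\text{even}&(ab)(cd)&(av_2)(bc)&(cd)s_2z_4&\\
14^*&1&\text{any}&(ac)(bd)&(av_2)(cd)&(ab)(cd)s_2&\\
15&1&\text{odd}&(ac)(bd)&(av_2)(cd)&(ab)(cd)s_2z_4&\\
16&1&\text{odd}&(ac)(bd)z_2&(av_2)(cd)&(ab)(cd)s_2z_4&\\
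17&1&\text{odd}&(ac)(bd)&(av_2)(bc)&(ab)(cd)s_2z_4&\\
18&1&\text{odd}&(ac)(bd)z_2&(av_2)(bc)&(ab)(cd)s_2&\\
19&1&\text{odd}&(ad)(bc)z_2&(av_2)(bc)&(ab)(cd)s_2&\\
20&1&\text{odd}&(ad)(bc)z_2&(av_2)(bc)&(ab)(cd)s_2z_4&\\
21^*&2&\text{odd}&(ab)(cd)&(av_2)(bc)(de)z_3&(ab)(v_2v_3)&s_3\\
22^*&2&\text{odd}&(ab)(cd)&(av_2)(bc)(de)z_3&(cd)(v_2v_3)&s_3\\
23&3&\text{even}&(ab)(cd)&(av_2)(bc)&(ab)(v_2v_3)&s_3,\ (eu_3)s_4z_6\\
24&3&\text{even}&(ab)(cd)&(av_2)(bc)&(cd)(v_2v_3)&s_3,\ (eu_3)s_4z_6\\ \hline
\end{array}\]
\end{small}
\caption{The heads.}\label{heads}
\end{table}

\begin{thm}\label{main}
There is a constant $n_0$ with the following property. For $n\ge n_0$, the string C-groups for $A_n$ of rank $r\ge\lfloor\frac{n-1}{2}\rfloor$ are, up to isomorphism and duality, exactly the groups of degree $n$ given by
\begin{enumerate}
\item a closed head with the plain tail; or
\item an open head with a tail \textup{(T$_t$)}, \textup{(B)} or \textup{(C)}, other than head $14$ with \textup{(T$_3$)}.
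\end{enumerate}
No two of them are isomorphic or dual, and none is self-dual. Their number is $\frac{5n+8}{4}$, $\frac{n+7}{2}$, $\frac{n+4}{2}$ or $\frac{n-3}{2}$, according as $n\equiv0,1,2$ or $3\pmod4$.
\end{thm}

By \cite[Theorem 1.1]{CM}, the group $A_{4m+3}$ has a self-dual string C-group of rank $2m$ for every $m\ge3$. So we obtain the following.

\begin{coro}
For $n\ge n_0$, a self-dual string C-group for $A_n$ has rank at most $\lfloor\frac{n-3}{2}\rfloor$. This is attained when $n\equiv3\pmod4$.
\end{coro}

We have not computed a value of $n_0$, so small degrees are not covered. For $n=13,14,15$ our formulas give $10,9,6$, which are the numbers found by computer \cite{survey}; for $n=12$ they fail.

Some of the examples are known. Head 1, and heads such as 9 with the tail (T$_{r-3}$), come from \cite{flm,flm2}. Heads 1--4 appear in rank $4$ in \cite{CFLM}. Graphs of the shape (T$_t$) appear in \cite{CFLM}; see also \cite{FP}.

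The proof does not use the bound of \cite{CFLM}, or any computer calculation. After the preliminary Sections~\ref{s:cells} and~\ref{s:trans}, we show in Section~\ref{s:ladder} that some consecutive generators act like the $s_i$. Sections~\ref{s:large} and~\ref{s:small} determine the head, and Section~\ref{s:tail} the tail. Section~\ref{s:ip} shows that the groups listed are string C-groups.

We work with the \emph{permutation representation graph}. Its vertex set is the set $\Omega$ on which $\G$ acts, and it has an $i$-edge for each $2$-cycle of $\rho_i$. An $i$-edge is \emph{crossing} if its ends lie in different $\G_i$-orbits. Crossing edges are the material of the fracture graphs of \cite{extension,CFLM}. Instead of counting them, we count points according to the least label that moves them. This develops the path arguments of \cite[Section 5]{CFLM}, and our tame labels are close relatives of the perfect splits of \cite{CFL}.

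\section{Cells}\label{s:cells}

The \emph{cells} of a permutation group $H$ are the nontrivial orbits of the subgroup generated by its $3$-cycles. The group $H$ contains $\Alt(C)$ for each cell $C$, and it permutes the cells. In particular, an element of $H$ that fixes a point of a cell preserves that cell.

\begin{prop}\label{cycles}
Let $H$ be a permutation group.
\begin{enumerate}
\item If the supports of $g,h\in H$ share exactly one point $x$, then $x,xg,xh$ lie in a cell.
\item Join two points if some $5$-cycle of $H$ moves both. A connected component with at least seven points lies in a cell.
\item Let $\gamma=(x_0x_1x_2)(y_0y_1y_2)$ and $g$ belong to $H$. Suppose that $\{x_0,y_0\}g$ meets $\{x_0,y_0\}$ in one point, and that $g$ acts on the other four points trivially or as $(x_1y_1)(x_2y_2)$. Then both cycles of $\gamma$ belong to $H$.
\end{enumerate}
\end{prop}
\begin{proof}
In (a), the commutator $[g,h]$ is a $3$-cycle on these points.

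In (b), the $5$-cycles in the component generate a primitive group on it. This contains the alternating group, by Jordan's theorem \cite[Theorem 3.3E]{DM} and the list of primitive groups of degree $7$.

In (c) we may assume that $\gamma^g=(x\,x_1x_2)(y\,y_1y_2)$, where $x$ is a seventh point. If $y=y_0$, then $\gamma^g\gamma^{-1}$ is a $3$-cycle whose cell contains $x,x_0,x_1,x_2$. If $y=x_0$, it is a $5$-cycle and $\langle\gamma,\gamma^g\rangle$ is transitive on the seven points, so (b) applies.
\end{proof}

\begin{prop}\label{path}
Let $\G$ be a string C-group, and let $T$ be a $D_i$-orbit which is a path with at least three points. Suppose that $T$ is covered by at most two cells of $\G_{\le i+1}$, and by at most two cells of $\G_{\ge i}$. Then $|T|\le4$. If one cell suffices in both groups, then $|T|=3$ and $D_i$ has no other orbit of size $3$.
\end{prop}
\begin{proof}
One of $\rho_i,\rho_{i+1}$ fixes a point of $T$, so $T$ has at most one $D_i$-invariant partition into two parts. Hence $D_i=\G_{\le i+1}\cap\G_{\ge i}$ contains either $\Alt(T)$ or the alternating groups on two halves of $T$. A dihedral group contains neither $A_4$ nor $C_3\times C_3$. Finally, a power of $\rho_i\rho_{i+1}$ that is trivial on one orbit of size $3$ is trivial on all of them.
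\end{proof}

\section{$\G_i$ is transitive for some $i$}\label{s:trans}

From here to the end of Section~\ref{s:tail}, $\G=\Alt(\Omega)$ is a string C-group of rank $r$, where $n=|\Omega|$ is large and $n\le2r+2$. All constants implied by $O(1)$ are absolute. As $\G$ is simple, consecutive generators do not commute.

We use two known bounds. A string C-group of degree $m$ has rank at most $m-1$ \cite{Whiston}. If it is transitive and is neither $A_m$ nor $S_m$, its rank is at most $m/2+1$ \cite{transitive}.

\begin{prop}\label{intrans}
If $2\le i\le r-3$, then $\G_i$ is intransitive.
\end{prop}
\begin{proof}
Suppose not. The commuting groups $A=\G_{<i}$ and $B=\G_{>i}$ are nonabelian, and each is faithful on each of its orbits. Their ranks add up to $r-1\ge n/2-2$. Let them have $f$ and $f'$ orbits respectively. Every $A$-orbit meets every $B$-orbit in $d=n/ff'$ points. The stabiliser in $B$ of an $A$-orbit induces on it a semiregular group of order $d$ centralising $A$, and vice versa.

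If $d=1$, then $f,f'\ge3$ and $r-1\le f+f'-2\le n/3+1$, a contradiction.

If $d>1$, the second bound applies to both groups and gives $1/f+1/f'\ge1-8/n$. So, up to duality, $f=f'=2$ or $f'=1$. In the first case $|A|,|B|\le2d^2$, so $r=O(\log n)$. In the second case $A$ is semiregular, so its rank is at most $\log_2n$, and $B\le A\wr S_f$. If $f=1$, again $r=O(\log n)$. Otherwise, let $A$ act on the cosets of $\langle\rho_0\rangle$. This gives a faithful, transitive, imprimitive action of $B$ of degree $n/2$, so $B$ has rank at most $n/4+1$. Each case contradicts $r\ge n/2-1$.
\end{proof}

\begin{prop}\label{omega}
Let $h\le r-3$ and let $Z\ne\emptyset$ be $\G_{<h}$-invariant. There is $\omega\in Z$ such that $\omega\G_{\ge i}$ contains a crossing $i$-edge for every $i\in[2,h]$.
\end{prop}
\begin{proof}
Put $Z_{h+1}=Z$, and let $Z_i$ consist of the $\omega\in Z_{i+1}$ for which $\omega\G_{\ge i}$ contains a crossing $i$-edge. Suppose that $Z_{i+1}$ is nonempty and $\G_{<i}$-invariant. Then $Z_{i+1}\G_{>i}$ is a union of $\G_i$-orbits, so it meets a crossing $i$-edge by Proposition~\ref{intrans}. Thus $Z_i\neq\emptyset$. Also $Z_i$ is invariant under $\G_{<i-1}$, which centralises $\G_{\ge i}$ and permutes the crossing $i$-edges. The result follows by downward induction.
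\end{proof}

\section{Almost all $\G_i$'s intransitive: a ladder exists}\label{s:ladder}

\subsection{Levels}

Let $m(x)$ and $M(x)$ be the least and the greatest label of an edge at $x$. The \emph{levels} are the sets $\Omega_i=\{x:m(x)=i\}$.

If $|h-i|>1$, then $\rho_h$ moves both ends of an $i$-edge or neither. So an $i$-edge either lies within a level or joins $\Omega_{i-1}$ to $\Omega_i$. Dually, the values of $M$ at its ends are equal, or are $i$ and $i+1$. Hence the nonempty levels are $\Omega_0,\ldots,\Omega_k$ for some $k$.

Call a label $j$ \emph{thin} if $1\le j\le\min(k-1,r-3)$ and $\Omega_j$ is a single point $y$. Then only $\rho_j$ and $\rho_{j+1}$ move $y$. Let $L_j$ be the union of the levels below $j$, and let $R_j=\Omega\setminus L_j$. The set $L_j$ is connected, and $R_j$ is a $\G_{>j}$-orbit. Call $j$ \emph{tame} if $\G_{\ge j+2}$ is trivial on $L_j$, and \emph{wild} otherwise.

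For tame $j$, the orbit $T_j=yD_{j+1}$ is a path $y,y_1,y_2,\ldots$. It has at least three points, for otherwise $R_j=\{y,y_1\}$ and $\rho_{j+2}=1$. Note that $M(y_1)=j+2$ and $M(y_2)\le j+3$.

\begin{prop}\label{tame}
Let $j$ be tame, $i\le j$ and $h\ge j+2$. Then $y\G_{[i,h]}$ is a union of at most two cells of $\G_{[i,h]}$, and only $\rho_{j+1}$ can interchange them.

If $j$ is not the first tame label, then $y\G_{\le h}$ is one cell. If $j$ is not the last, then $R_j$ is one cell of $\G_{>j}$.
\end{prop}
\begin{proof}
The supports of $\rho_j$ and $\rho_{j+1}\rho_{j+2}\rho_{j+1}$ meet only in $y$. So the cell $C$ of $y$ meets both $L_j$ and $R_j\setminus\{y\}$, and so does $C\rho_{j+1}$. Every generator except $\rho_{j+1}$ is trivial on one of these two sets, and therefore preserves $C$ and $C\rho_{j+1}$.

For the last two statements, apply the first to the earlier or the later tame label. In both cases we find that $\rho_{j+1}$ preserves the cell of $y$, as do all the other generators concerned.
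\end{proof}

Let $j$ be wild. The connected set $L_j$ contains the point $y\rho_j$, where $M\le j+1$, and a point where $M\ge j+2$. So it contains a point $x$ with $M(x)=j+1$ and $M(x\rho_{j+1})=j+2$. Choose $x$ in the lowest possible level $\Omega_l$. Then $x\rho_l$ has the same property, so it is also in $\Omega_l$. We \emph{mark} $x$ and $x\rho_l$.

Different wild labels give different marked points, and there is no tame label in $[l,j]$. A marked point $x$ has two \emph{companions}, $x\rho_{j+1}$ and $x\rho_{j+1}\rho_{j+2}$. They lie in its level and have larger $M$. By taking $M(x)$ maximal we see that \emph{a level containing a marked point contains two unmarked companions}.

A \emph{gap} is an interval $J\subseteq[0,k]$ that contains no tame label and begins at $0$ or just after a tame label. Let $w$ be the number of wild labels in $J$, and $\nu_i$ the number of unmarked points of $\Omega_i$. With $\sum'$ denoting a sum over the labels of $J$ that are not thin, we have
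\begin{equation}\label{sigma}
\sigma(J):=\sum_{i\in J}(|\Omega_i|-2)=-w+\sum\nolimits'(|\Omega_i|-2)=w+\sum\nolimits'(\nu_i-2).
\end{equation}
The terms of the last two sums are nonnegative for $i\le\min(k-1,r-3)$.

\begin{prop}\label{gap}
Let $j$ be tame and let $J=[j+1,h]$ be a nonempty gap with $h\le\min(k-1,r-3)$.
\begin{enumerate}
\item If $|T_j|=4$, then $\sigma(J)\ge3$.
\item If $|T_j|=3$, then $D_{j+1}$ has a second orbit $T'$ which is a path with at least four points and has an end in $\Omega_{j+2}$. If also $h\ge j+2$, then $\sigma(J)\ge4$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Here $y_1,y_2,y_3\in\Omega_{j+1}$, and $M\le j+3$ on $T_j$. So $T_j$ contains no companion. An edge from $\Omega_{j+1}$ to $\Omega_{j+2}$ lies in another $D_{j+1}$-orbit $T'$, which has at least two points in $\Omega_{j+1}$.

If $T_j$ has no marked point, it follows that $\nu_{j+1}\ge5$. Otherwise $j+2$ is wild, and $y_2,y_3$ are its marked points. Then $\G_{\ge j+4}$ fixes the point of $\Omega_{j+2}$, so it is trivial on $T'$. Thus $T'$ contains neither marked points nor companions, and again $\nu_{j+1}\ge5$.

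(b) We have $\Omega_{j+1}\ne\{y_1\}$, since $j+1$ is not tame. The set $\Omega_{j+1}\setminus\{y_1\}$ is invariant under $\G_{j+2}$, so an edge joins it to $\Omega_{j+2}$. The $D_{j+1}$-orbit $T'$ of this edge is a path with at least three points. As $\rho_{j+1}$ fixes $y_2$, the path $T_j$ lies in one cell of $\G_{\le j+2}$.

In every application below, $R_j$ is a single cell of $\G_{>j}$, and \emph{we include this among the hypotheses of} (b). Proposition~\ref{path} then gives $|T'|\ge4$. So $\rho_{j+2}$ has at least three $2$-cycles, and hence at least four. They all lie in $N=\Omega_{j+1}\cup\Omega_{j+2}$, so $|N|\ge8$.

Let $h\ge j+2$. Wild labels in $J$ are at least $j+3$, so $y_1$ and $y_2$ are neither marked nor companions. In particular $\nu_{j+1}\ge3$. If $T'$ contains no marked point and no companion, then $N$ has at least eight unmarked points, and $\sigma(J)\ge4$. Otherwise an element of $\G_{\ge j+4}$ maps $T'$ to a $D_{j+1}$-orbit with a different value of $M$. Then $|N|\ge10$, and \eqref{sigma} gives $\sigma(J)\ge\max(6-w,1+w)\ge4$.
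\end{proof}

\subsection{The ladder}

\begin{prop}\label{ladder}
There are a label $p$ and decreasing sets $X_i$, with $Y_i:=X_i\setminus X_{i+1}$, such that the following hold for $|i-p|\le6$.
\begin{enumerate}
\item $X_i$ is $\G_{i-1}$-invariant, $|Y_i|=2$ and $Y_i\rho_i=Y_{i+1}$.
\item $X_i=Y_i\G_{\ge i}$.
\item $\Omega\setminus X_{i+1}=Y_i\G_{<i}$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\omega$ from Proposition~\ref{omega}, with $Z=\Omega$ and $h=r-3$, and let $l=m(\omega)$. For $k+2\le i\le r-2$ put $U_i=\{\omega,\omega\rho_l\}\G_{\ge i}$. These sets are unions of $2$-cycles of $\rho_l$. They decrease strictly, because $U_{i+1}$ lies in one $\G_i$-orbit.

Let $U=U_{k+2}$ if $k\le r-5$, and $U=\emptyset$ otherwise. Then $U$ meets at most two levels, contains no marked point, and has at least $2(r-k)-8$ points. Hence
\begin{equation}\label{budget}
\sum_{i=0}^k(|\Omega_i\setminus U|-2)\le8.
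\end{equation}

Suppose there are $s$ tame and $w$ wild labels in all. By \eqref{sigma}, the left side of \eqref{budget} is at least $w-s-O(1)$.

By Propositions~\ref{path} and~\ref{tame}, every tame $j$ other than the first and the last has $|T_j|=3$, and $R_j$ is one cell. By Proposition~\ref{gap}(b), either $j+1$ is tame or the maximal gap after $j$ has $\sigma\ge4$. Three consecutive labels $j,j+1,j+2$ cannot all be tame, since $\rho_{j+2}$ would be a transposition. So the left side of \eqref{budget} is also at least $4\cdot\frac s2-s-O(1)$.

Thus $s,w=O(1)$. It follows that every $\Omega_i\setminus U$ has $O(1)$ points, that all but $O(1)$ levels have two points, and that $|U|\le2(r-k)+O(1)$.

Next we find an interval $[f,f']\subseteq[2,r-3]$, whose length tends to infinity with $n$, on which (a) and (b) hold and which has the following property.
\begin{itemize}
\item[$(*)$] In a $\G_{\ge f}$-orbit outside $X_f$, only $O(1)$ labels of $[f,f']$ occur on crossing edges.
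\end{itemize}

If $k\ge r/2$, take a long run of levels with two points, and let $X_i$ be the union of the levels from $i-1$ on. Then (a) and (b) follow from connectedness. A $\G_{\ge f}$-orbit outside $X_f$ lies in one level, which consists of $O(1)$ orbits of $\G_{\ge k+2}$. Two such orbits are joined by crossing edges with at most one label $\le k$. This gives $(*)$.

If $k<r/2$, let $X_i=U_i$. Every $Y_i$ has $O(1)$ points, and all but $O(1)$ of them have two. A $\G_{\ge i}$-orbit outside $X_i$ lies in some $\Omega_h\setminus U$ or in some $Y_h$, so it has $O(1)$ points. For $i\le3r/4$, the $\G_{\ge i}$-orbits inside $X_i$ have at least $r/4-1$ points. So $\G_{\le i-2}$, which permutes the $\G_{\ge i}$-orbits, preserves $X_i$. Any long run with $|Y_i|=2$ in this range now satisfies (a), (b) and $(*)$.

Finally let $h\in[f,f']$ and $Z=\Omega\setminus(X_{h+1}\cup Y_h\G_{<h})$. This set is $\G_{<h}$-invariant and disjoint from $X_f$. By Proposition~\ref{omega} and $(*)$, it is empty once $h-f$ exceeds a constant. This is (c).
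\end{proof}

\subsection{The label $q$}

Say that the left side is \emph{paired} if the images of $Y_p$ under $\G_{<p}$ partition $\Omega\setminus X_{p+1}$. In that case $\G_{\ge p}$ preserves each of these images outside $X_p$, because by Proposition~\ref{ladder}(c) they are images of $Y_{p-1}$ under $\G_{<p-1}$. Define the notion dually for the right side, using $Y_{p+2}$ and $\G_{\ge p+2}$. As $\G$ is primitive, the two sides are not both paired.

By Proposition~\ref{ladder}, the element $\gamma=(\rho_p\rho_{p+1})^2$ is a product of two $3$-cycles, each meeting $Y_p$, $Y_{p+1}$ and $Y_{p+2}$. If neither side were paired, Proposition~\ref{cycles}(c) would put these cycles in $\G_{\le p+1}\cap\G_{\ge p}=D_p$. This is impossible, since $D_p$ permutes the three sets.

Up to duality, then, only the right side is paired. A generator in $\G_{>p}$ cannot interchange the points of $Y_p$, for its cycles would pair the left side. Increasing $p$ by one, we may assume that $\G_{\ge p}$ is trivial outside $X_p$.

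We extend the notation by putting $X_i=Y_p\G_{\ge i}$ for $i\le p$, and $X_i=\Omega\setminus Y_p\G_{\le i-2}$ for $p<i\le r-1$. Each $X_i$ is $\G_{i-1}$-invariant, and $X_i$ contains the support of $\rho_i$ when $i\ge p$.

Let $q$ be the greatest label such that the images of $Y_p$ under $\G_{\ge q}$ do not partition $X_q$. Then $q\le p-5$. The images of $Y_p$ under $\G_{>q}$ will be called the \emph{pairs}. For $i>q$, let $z_i$ be the involution whose cycles are the pairs in $X_i$. By the string property, $\G_{\le q-2}$ is trivial on $X_q$. For the same reason, if $q-1\le i\le p-2$, then $\rho_i$ acts on $X_{i+2}$ as $z_{i+2}^{\eps_i}$, where $\eps_i\in\{0,1\}$.

If $X_i=X_{i+1}$, this set is $\G$-invariant, so it is $\Omega$. For $i>q$ this would make $\G$ imprimitive. Also $|X_{r-1}|\ge4$. Hence $|X_i|\ge2(r-i+1)$ for $i>q$, and
\[\kappa:=|X_{q+1}|-2(r-q)\]
is even and nonnegative. When $\kappa=0$, the sets $Y_i$ with $q<i\le r-2$ are pairs $\{u_i,v_i\}$, which we name so that $v_i\rho_i=v_{i+1}$. In that case \emph{$z_{i+2}$ is odd if and only if $r-i$ is even}.

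\begin{prop}\label{rules}
Let $i\le q$.
\begin{enumerate}
\item Either $X_i$ is one cell of $\G_{\ge i}$, or it is a union of two cells which separate every pair. The first holds if some $\rho_h$ with $h\ge i$ and $\eps_h=1$ fixes a point of $X_i$.
\item $\G_{\ge i}$ contains the group $\cA_i$ of all even permutations of $X_i$ that preserve each of these cells.
\item If $q\ge1$ and $X_1=\Omega$, then $\G_0$ has two cells, and $\rho_0$ does not preserve this partition.
\item If $|Y_{q+1}|=4$ and $\kappa=2$, then $\rho_{q+2}$ fixes no point of $Y_{q+1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Both cycles of $\gamma$ lie in $\G_{\ge q}$, by Proposition~\ref{cycles}(c). Each generator preserves $Y_p$ or $Y_{p+2}$, so it permutes their cells. This gives (a). If there are two cells, then $\rho_p$ acts as a transposition on each, which gives (b). Part (c) holds because $\G$ is primitive and $\G_0\ne\G$.

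In (d), $Y_{q+2}$ is a pair. The proper subset $X_{q+2}\cup Y_{q+2}\rho_{q+1}$ of $X_{q+1}$ is invariant under $\rho_{q+1}$ and $\G_{\ge q+3}$. So $\rho_{q+2}$ must interchange the two pairs in $Y_{q+1}$.
\end{proof}

In the next two sections, to say that $\G$ \emph{has} a given head includes the statements that $\kappa=0$ and that $\G_{\ge q+2}$ is trivial outside $X_{q+2}$.

\section{The head: $q\ge2$}\label{s:large}

Put $S=\Omega_0\cup\cdots\cup\Omega_{q-2}$ and $W=\Omega\setminus(S\cup X_{q+1})$. The set $S$ is disjoint from $X_q$, so $W\supseteq Y_q\ne\emptyset$. We first study the lowest levels.

\begin{prop}\label{low}
\begin{enumerate}
\item If $|\Omega_0|=4$, then $\G_{\ge2}$ induces an abelian group on $\Omega_0$.
\item Let $J=[0,h]$ be a gap with $h\le q-2$. Then $\sigma(J)\ge2$. If $\sigma(J)\le3$, then $|\Omega_0|=4$ and $J$ contains no thin label.
\item Suppose that $|\Omega_0|=4$ and $|\Omega_1|=\cdots=|\Omega_h|=2$, where $h\ge1$. Let $\zeta$ be the involution whose $h+2$ cycles are $\Omega_1,\ldots,\Omega_h$, $\Omega_1\rho_1$ and $\Omega_0\setminus\Omega_1\rho_1$. If some $\rho_t$ with $t\ge h+2$ is nontrivial on these levels, then it acts on them as $\zeta$. In that case, on the levels below $h$, the generator $\rho_{h+1}$ commutes with $\zeta$, and it is even there if $h$ is odd.
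\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $\G_{\ge2}$ is transitive on $\Omega_0$. Every $\G_0$-orbit meets $\Omega_0$, so $X_1=\Omega$. If $x$ and $x\rho_0$ lie in the same cell of $\G_0$ for one $x\in\Omega_0$, then they do for all. So, by Proposition~\ref{rules}(c), they never do.

(a) Otherwise $\G_{\ge2}$ induces the whole centraliser of $\rho_0$ in $S_4$. Then $\rho_0$ agrees on $\Omega_0$ with a commutator in $\G_0$. A commutator preserves each cell, which contradicts the previous paragraph.

(b) As $|\Omega_0|$ is a multiple of $4$, it suffices to show that $\sigma(J)\ge4$ when $w\ge1$.

Suppose first that $\Omega_0$ has no marked point. Then $\sigma(J)\ge2+w$, so let $w=1$. The two marked points lie in a level $\Omega_l$ with $l\ge1$, and $\rho_l$ keeps them and their companions in $\Omega_l$. It sends some other point to $\Omega_{l-1}$. So $\nu_l\ge3$ and $\sigma(J)\ge4$.

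Now suppose that $\Omega_0$ has a marked point. Then $|\Omega_0|\ge8$ by (a), and $\nu_0$ is even. If $\nu_0\ge4$, then $\sigma(J)\ge\max(6-w,2+w)\ge4$. If $\nu_0=2$, the unmarked points are the companions of one marked point, and $\rho_0$ interchanges them. Passing repeatedly to companions shows that $\G_{\ge2}$ is transitive on $\Omega_0$. But the two companions are also interchanged by a generator of $\G_0$ that fixes the marked point. So they lie in the same cell, a contradiction.

(c) By connectedness, $\rho_0$ or $\rho_2$ joins the two cycles of $\zeta$ in $\Omega_0$. The generator $\rho_t$ preserves every cycle of $\zeta$. On these levels it commutes with $\rho_0,\ldots,\rho_h$, and on $\Omega_0$ it commutes with $\rho_2$, by (a). So it acts trivially or as $\zeta$.

If $h\ge2$, the same applies to $\rho_{h+1}$ on the levels below $h$. If $h=1$, then $\rho_0,\rho_2,\rho_t$ induce a transitive elementary abelian group on $\Omega_0$, and this consists of even permutations.
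\end{proof}

\subsection{The case of a tame label $j\le q-2$}

Here $R_j=X_{j+1}$. If $j\le q-3$, this is one cell of $\G_{>j}$, because $\rho_{j+1}$ is trivial on $X_q$ and $\G_{\ge j+2}$ fixes $y$. So Proposition~\ref{gap}(b) is available. By Propositions~\ref{path} and~\ref{tame}, $|T_j|\le4$. If $|T_j|=4$ and $j\le q-3$, then $j$ is the first tame label. Put $\beta(j)=|R_j|-2(r-j)$.

\begin{prop}\label{beta}
For each tame $j\le q-2$, one of the following holds.
\begin{enumerate}
\item $\beta(j)\ge2$.
\item $\beta(j)=1$, and either $j$ is the first tame label or $\rho_{j+1}$ is nontrivial on $L_j$.
\item $\beta(j)=\kappa=0$, $j=q-2$ and $W=\{u_q,v_q,e\}$. On $R_j$ we have $\rho_{q-1}=(y\,v_q)$, $\rho_q=s_q$ and $\rho_{q+1}=(e\,u_q)s_{q+1}z_{q+3}$. The group $\G_{\ge q+2}$ is trivial outside $X_{q+2}$.
\end{enumerate}
\end{prop}
\begin{proof}
We use downward induction on $j$, and assume that $\beta(j)\le1$.

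\underline{$j=q-2$.} Here $y_1\in W$ and $\beta(j)=|W|+\kappa-3$. So $|W|+\kappa\le4$ and $\kappa\le2$.

Suppose that $y_2\in W$. If $|T_j|=4$, connectedness forces $\rho_{q+1}$ to move $y_2,y_3$ to two further points of $W$, which is too many. So $|T_j|=3$, and $x=y_2\rho_{q+1}$ is a third point of $W$, fixed by $\rho_{q-1}$. Hence $\kappa=0$. If $x\rho_q\in Y_{q+1}$, the $D_q$-orbit of $y_1$ contradicts Proposition~\ref{path}. So $W$ has a fourth point $x'$, and it alone is adjacent to $Y_{q+1}$. Then $\G_{\ge q+2}$ fixes $x'$, and no edge joins $x'$ to $\{y_1,y_2,x\}$. The graph is disconnected, a contradiction.

Thus $y_2\in Y_{q+1}$. As $\G_{\ge q+2}$ fixes $y_2$, Proposition~\ref{rules}(d) shows that $Y_{q+1}$ is a pair $\{u_{q+1},v_{q+1}\}$, with $v_{q+1}=y_2$. Write $v_q=y_1$. If $\rho_q$ fixed $u_{q+1}$, we would have $W=\{v_q\}$, and $\eps_q=1$ by parity. Then $|v_qD_q|=5$, against Proposition~\ref{path}.

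So $u_q:=u_{q+1}\rho_q\in W$. Since $|T_j|\le4$, we get $\eps_{q-1}=0$ and $|T_j|=3$. The group $\G_{\ge q+2}$ fixes $u_q$ and $v_q$, and $\rho_{q+1}$ fixes $v_q$. By the definition of $q$, the point $e=u_q\rho_{q+1}$ is a third point of $W$. Hence $\kappa=0$. By Proposition~\ref{path}, $T_j$ is the only $D_{q-1}$-orbit of size $3$.

If $|W|=3$, it follows that $\rho_{q-1}$ fixes $u_q$ and $e$. Parity gives $\eps_{q+1}=1$, and Proposition~\ref{path} applied to $v_qD_q$ gives $\eps_q=0$. This is (c).

If $|W|=4$, we have (b) unless $\rho_{q-1}$ is even on $R_j$. In that case it interchanges $u_q$ and $e$, because it commutes with $\rho_{q+1}$. So $\rho_q$ must move $e$ to the fourth point of $W$. Parity now requires both $z_{q+2}$ and $z_{q+3}$ to be odd, which is impossible.

\underline{$j\le q-3$.} Suppose first that $j+1$ is tame. Then $\rho_{j+2}$ is trivial on $L_{j+1}$, so $\beta(j+1)\ge2$ by induction. Hence $\beta(j)=\beta(j+1)-1\ge1$. As $\rho_{j+1}$ is a transposition on $R_j$, we have (b).

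Otherwise let $J$ be the longest gap in $[j+1,q-2]$ that begins at $j+1$. If it is followed by a tame $j'\le q-2$, then $\beta(j)=\sigma(J)+\beta(j')-1$. If not, then $\beta(j)=\sigma(J)+|W|+\kappa-3$. In both cases $\beta(j)\ge\sigma(J)-2$. So Proposition~\ref{gap} finishes the proof unless $|T_j|=3$ and $j=q-3$.

In that case $\beta(j)=|\Omega_{q-2}\cup W|+\kappa-5$, and $\Omega_{q-2}\cup W$ contains $y_1$, $y_2$ and $T'$. So $\kappa=0$, and $T'$ is a path $x_1,x_2,x_3,x_4$ with labels $q-1,q-2,q-1$. Also $W=\{y_2,x_1,x_4\}$. By parity, $\eps_{q-1}=1$ and $z_{q+1}$ is odd, so $z_{q+2}$ is even. The orbit $y\G_{\le q}$ is one cell, as $\rho_{j+1}$ fixes $y_2$.

If $y_2\rho_q\in Y_{q+1}$, connectedness joins the other point of $Y_{q+1}$ to $T'$. Then $y_1D_{q-1}$ contradicts Proposition~\ref{path}. So we may assume that $y_2\rho_q=x_1$ and $x_4\rho_q=v_{q+1}$. By parity, $\rho_q$ fixes $x_2$ and $x_3$. Now $D_{q-1}$ has the orbits $\{y_1,y_2,x_1,x_2\}$ and $\{x_3,x_4,v_{q+1},u_{q+1}\}$. The permutation $(x_3\,u_{q+1})(x_4\,v_{q+1})$ belongs to $\G_{\le q}\cap\cA_{q-1}\le D_{q-1}$. But an element of $D_{q-1}$ that is trivial on the first orbit is trivial on the second, a contradiction.
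\end{proof}

\begin{prop}\label{wide}
If some $j\le q-2$ is tame, then $\G$ has head $23$ or $24$.
\end{prop}
\begin{proof}
Let $j$ be the first tame label. By Proposition~\ref{low}(b), $|L_j|\ge2j+2$, so $\beta(j)\le0$. Thus Proposition~\ref{beta}(c) holds, $|\Omega_0|=4$, and the other levels in $L_j$ have two points. Moreover $r$ is even, and $\rho_{j+1}$ is odd on $L_j$.

If $j\ge2$, Proposition~\ref{low}(c) with $h=j-1$ shows that $j$ is even, and that $\rho_j$ is even below level $j-1$. Its only other cycle is the one through $y$, so it is odd, a contradiction.

Hence $j=1$. Put $v_2=y$, $a=y\rho_1$ and $\rho_0=(ab)(cd)$. Then $\rho_2$ acts on $\Omega_0$ as $(ab)$ or $(cd)$. By connectedness we may take $b\rho_1=c$.
\end{proof}

\subsection{The case of no tame label $j\le q-2$}

Now $\sigma([0,q-2])+|W|+\kappa\le4$. By Proposition~\ref{low}(b), we have $\kappa=0$, $|W|\le2$ and $|\Omega_0|=4$. The other levels in $S$ have two points, except that one may have three when $|W|=1$.

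By the definition of $q$, the generator $\rho_q$ fixes one point $u_{q+1}$ of $Y_{q+1}$, and moves $v_{q+1}$ to a point $v_q\in W$. Call the other point of $W$, if there is one, $u_q$. The group $\G_{\ge q+2}$ is trivial on $Y_{q+1}\cup W$. Also $W\rho_{q-1}\subseteq S$: otherwise $\rho_{q+1}$, which commutes with $\rho_{q-1}$, would be trivial on $W$, and the graph would be disconnected. Put $v_{q-1}=v_q\rho_{q-1}$.

\begin{prop}\label{five}
If $\rho_{q+1}$ fixes $v_q$ and commutes with $\rho_q$ on $S$, then $\eps_q=0$. In particular, $\rho_q$ is odd on $S$.
\end{prop}
\begin{proof}
Otherwise $(\rho_q\rho_{q+1})^2$ is a $5$-cycle on $\{v_q\}\cup Y_{q+1}\cup Y_{q+2}$. Consider its component in $\G_{\le q+1}$, in the sense of Proposition~\ref{cycles}(b). This is invariant under $\G_{<q}$, which preserves $Y_{q+1}$. So it also contains $v_{q-1}$ and $v_{q-1}\rho_{q-2}$, and hence lies in a cell. This contradicts Proposition~\ref{path}.
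\end{proof}

\begin{prop}\label{q2}
If no $j\le q-2$ is tame, then $q=2$ and $\G$ has one of the heads $4$--$8$, $21$, $22$.
\end{prop}
\begin{proof}
We first exclude $q\ge3$, in three cases.

\underline{Some level $\Omega_l$ in $S$ has three points.} If $\rho_l$ sent all three down, then $l=1$ and $\rho_1$ would be odd. So it sends one point $x$ to $x'\in\Omega_{l-1}$, and interchanges the others, $x_1$ and $x_2$.

The group $\G_{\ge l+2}$ fixes $x$ and $x'$. It is trivial below level $l$. Indeed, otherwise we would find, as for a wild label, a lower level on which $D_{l+1}$ is nonabelian. That is excluded by the sizes of the levels and Proposition~\ref{low}(a).

Suppose that $l<q-2$. By connectedness $x\in\Omega_{l+1}\rho_{l+1}$. So $\rho_q$ and $\rho_{q+1}$ are trivial on $S$, against Proposition~\ref{five}.

So $l=q-2$. By connectedness we may take $v_{q-1}=x_1$ and $x\rho_{q-1}=x_2$. Then $\rho_{q+1}$ is trivial on $S$, and $\rho_q=(x_1x_2)(v_qv_{q+1})$ by Proposition~\ref{five}. The supports of $\rho_{q-3}$ and $\rho_q^{\rho_{q-1}\rho_{q-2}}$ meet only in $x'$. Hence a cell $C$ of $\G_{\le q}$ contains $x'$ and $v_q$, and therefore also $x$. Both $C$ and $C\rho_{q-1}\supseteq\{x_1,x_2\}$ are $\rho_q$-invariant. So they cover the path $xD_{q-1}$, which has at least five points. This contradicts Proposition~\ref{path}.

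\underline{No level in $S$ has three points, and $|W|=1$.} By Propositions~\ref{low}(c) and~\ref{five}, $\rho_{q+1}$ is trivial on $S$, $\rho_q=\zeta(v_qv_{q+1})$, and $q$ is odd. Then $\rho_{q-1}$ is odd on $S\cup W$, so $\eps_{q-1}=1$. Now $(\rho_{q-1}\rho_q)^2$ is a $5$-cycle on $\Omega_{q-2}\cup W\cup Y_{q+1}$. Its component in $\G_{\le q}$ also contains $\Omega_{q-2}\rho_{q-2}$, so it lies in a cell. This contradicts Proposition~\ref{path}.

\underline{$|W|=2$.} By Propositions~\ref{low}(c) and~\ref{five}, $\rho_q$ or $\rho_{q+1}$ acts on $S$ as $\zeta$. So $\G_{<q}$ permutes $W$ and the cycles of $\zeta$. The conjugate $g$ of $\rho_0$ by $\rho_1\cdots\rho_{q-1}$ has support $P\cup W$, where $P$ is a cycle of $\zeta$ in $\Omega_0$. The support of $g^{\rho_q}$ is $P\cup\{u_q,v_{q+1}\}$.

Their product is a $3$-cycle or a $5$-cycle moving $v_q$ and $v_{q+1}$. It is a $5$-cycle only if $\rho_0$ interchanges the two cycles of $\zeta$ in $\Omega_0$, and then its component contains $\Omega_0$. So in both cases a cell $C$ of $\G_{\le q}$ contains $v_q$ and $v_{q+1}$.

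If $\eps_q=0$, then $\rho_q$ acts on $S$ as $\zeta$, and $u_qD_{q-1}$ is a path with at least five points. The cell $C\rho_{q-1}$ is $C$ or contains $u_{q+1}$, so it is $\rho_q$-invariant. Thus $C$ and $C\rho_{q-1}$ cover the path.

If $\eps_q=1$, then $\rho_{q+1}$ interchanges $u_q$ and $v_q$, by Proposition~\ref{five}. So $u_qD_q$ is a path with six points. It is covered by the cell $C'\supseteq C$ of $\G_{\le q+1}$ and the cell $C'\rho_{q+1}\ni u_q$. Both cases contradict Proposition~\ref{path}.

Hence $q=2$. Suppose that $\rho_3$ interchanges $u_2$ and $v_2$. By connectedness and Proposition~\ref{low}(a), $\G_1$ induces the regular Klein four-group on $S$. Then parity requires both $z_4$ and $z_5$ to be odd, which is impossible.

So $\rho_3$ fixes $v_2$, and Proposition~\ref{five} applies. Put $a=v_2\rho_1$ and $\rho_0=(ab)(cd)$. Then $\rho_2$ is $(ab)(v_2v_3)$ or $(cd)(v_2v_3)$. The group $\G_{\ge3}$ fixes $a$ and $b$. So we may take $b\rho_1=c$, and $\G_{\ge3}$ is trivial on $S$.

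If $|W|=2$, rename $u_2$ as $e$, so that $d\rho_1=e$. Parity gives head 21 or 22. If $|W|=1$ and $\eps_1=0$, we get heads 5--8.

If $|W|=1$ and $\eps_1=1$, then $\G_{\le2}$ contains the $5$-cycle $(\rho_0\rho_1)^2$, so its orbit of size $7$ is a cell. By Proposition~\ref{path}, the path $v_2D_1$ has four points, and $X_1$ is not a single cell of $\G_0$. So $\rho_2=(cd)(v_2v_3)$ and $\eps_3=0$. This is head 4.
\end{proof}

\section{The head: $q\le1$}\label{s:small}

Put $E=\Omega\setminus X_2$, so that $|E|\le4$. Let $\alpha_i$ be the product of the cycles of $\rho_i$ inside $E$. Write $K=\G_{\le2}$ and $\Delta=E\cup Y_2\cup Y_3$. We use repeatedly that $K\cap\G_0=D_1$, and also two remarks.
\begin{itemize}
\item[(F)] If $K$ is transitive on $\Delta$, $|\Delta|\in\{7,8\}$, and $D_0$ or $D_1$ has an orbit of size $5$, then $\Alt(\Delta)\le K$. This follows from Proposition~\ref{cycles}(b).
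\item[(G)] If $\G_0=\Alt(\Omega\setminus\{d\})$ and $|\Delta|=8$, then $D_1$ is not transitive on $\Delta\setminus\{d\}$. Otherwise $K$ would induce a $2$-transitive group of degree $8$ and order $112$, and there is no such group \cite[Appendix B]{DM}.
\end{itemize}
Given a partition of eight points into two sets of four, $V$ denotes the product of the regular Klein four-groups on the two sets.

\subsection{The case $q=0$}

\begin{prop}\label{q0}
If $q=0$, then $\G$ has head $1$ or $2$.
\end{prop}
\begin{proof}
As $\G$ is primitive, $|E|\ge3$. So $|X_2|=2r-2$. Let $\{u_1,v_1\}=Y_2\rho_1$. The group $\G_0$ preserves the partition of $E$ into this pair and the rest, so $\rho_0$ does not. Hence we may write $\rho_0=(a\,v_1)z_2$, and $r$ is even. The group $\G_{\ge3}$ preserves $\{u_1,v_1\}$ and commutes with $\rho_0$, so it is trivial outside $X_3$. If $|E|=3$, we have head 1 or 2.

Suppose that $E$ has a fourth point $b$. Then $\alpha_1=1$ by parity, and $\alpha_2=(a\,v_1)(b\,u_1)$ by connectedness. So $D_1$ is a $2$-group, while $\Alt(\Delta)\le K$ by (F). The conjugate of $(\rho_2\rho_3)^2$ by $\rho_1\rho_2\rho_3$ has order $3$ and is supported on $\Delta$. It lies in $K\cap\G_0$, a contradiction.
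\end{proof}

\subsection{The case $q=1$}

\begin{prop}\label{q1a}
If $q=1$, then $|E|\ge3$ and $\kappa=0$. Moreover $\rho_1$ fixes one point of $Y_2$, and $\G_{\ge3}$ is trivial outside $X_3$.
\end{prop}
\begin{proof}
Suppose that $|E|\le2$, so that $\eps_0=1$. In each of the following cases we contradict Proposition~\ref{rules}(c).

If $E=\emptyset$, then $\rho_0=z_2$ preserves the partition into cells of $\G_0$.

If $E\ne\emptyset$ and $|Y_2|=2$, the definition of $q$ shows that $\rho_1$ has a single cycle outside $X_3$. So $\eps_1=1$, $z_3$ is odd, $z_2$ is even and $\alpha_0=1$. Then $X_1=\Omega$ is one cell.

If $E\ne\emptyset$ and $|Y_2|=4$, then $\rho_3$ fixes no point of $Y_2$. As it commutes with $\rho_1$, it interchanges two points of $E$, and $X_1=\Omega$. So $\rho_3$ has five cycles outside $X_5$. Hence $\eps_3=1$, both $z_5$ and $z_2$ are odd, and $\alpha_0=\alpha_3$. Now $\rho_0$, like $\rho_3$, interchanges the two cells.

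So $|E|\ge3$ and $\kappa=0$. Suppose that $Y_2\rho_1=\{u_1,v_1\}\subset E$. By the definition of $q$, we may assume that $\alpha_2=(b\,v_1)$ for a third point $b$. Then $r$ is even, $\eps_2=1$, and $X_1$ is one cell. So $E$ has a fourth point $d$, with $\G_0=\Alt(\Omega\setminus\{d\})$ and $d\rho_0=u_1$. By (G), $\eps_1=0$.

If $\alpha_0=(d\,u_1)$, then $\eps_0=1$ and $|dD_0|=5$, so (F) gives a contradiction. Otherwise $\rho_0=(d\,u_1)(b\,v_1)$. Then the $3$-cycle $(\rho_1\rho_2)^4$ shows that $\{d,u_1,u_2,u_3\}$ is a cell of $K$. So some element of $K$ fixes $d$ and acts on $\{b,v_1,v_2,v_3\}$ as $(b\,v_1)$. No element of $D_1$ does this.

Thus $\rho_1$ fixes $u_2$, say, and $a:=v_2\rho_1\in E$. The group $\G_{\ge3}$ fixes $u_2$, $v_2$ and $a$. If it is nontrivial on the connected set $E$, then $M$ takes the value $3$ there, so $\alpha_3$ is a transposition $(cd)$. Then $r$ is odd, $\eps_3=1$, and $X_1$ is one cell. So $X_1\ne\Omega$ and $\alpha_0\ne1$. By parity $\alpha_0=(ab)(cd)$. Now only $\rho_2$ can join $\{a,b\}$ to $\{c,d\}$. This gives $X_1=\Omega$, a contradiction.
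\end{proof}

\begin{prop}\label{q1}
If $q=1$, then $\G$ has head $3$ or one of the heads $9$--$20$.
\end{prop}
\begin{proof}
By Proposition~\ref{q1a},
\[\rho_0=\alpha_0z_2^{\eps_0},\qquad\rho_1=(a\,v_2)\alpha_1z_3^{\eps_1},\qquad\rho_2=\alpha_2s_2z_4^{\eps_2}.\]
Here $\langle\alpha_0,\alpha_1,\alpha_2\rangle$ is transitive on $E$, $\alpha_0$ commutes with $\alpha_2$, and $Y_1=a\langle\alpha_1,\alpha_2\rangle$. If $r$ is even, then $\alpha_1\ne1$, and $\eps_0,\eps_2$ are the parities of $\alpha_0,\alpha_2$. If $r$ is odd, then $\alpha_0$ and $\alpha_2$ are even, and $\eps_1=1$ exactly when $\alpha_1=1$.

Let $|E|=3$. Then $\alpha_0,\alpha_2\in\langle(ab)\rangle$ and $\alpha_1=(bc)$. So $r$ is even and $\rho_0=(ab)z_2$. If $\alpha_2\ne1$, then $X_1=\Omega$ is one cell, which is impossible. By (F) and Proposition~\ref{path}, $\eps_1=0$. This is head 3. From now on $|E|=4$.

\underline{$|Y_1|=1$.} Here $a\alpha_0=b$, $\alpha_1=(bc)$ and $\alpha_2\in\langle(cd)\rangle$. If $\eps_1=1$, then $|aD_1|=5$, and (F) contradicts Proposition~\ref{path}. So $\eps_1=0$.

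If $\alpha_0=(ab)$, then $\alpha_2=(cd)$, $\eps_0=\eps_2=1$ and $|aD_0|=5$. So $K\cap\G_0$ contains $\Alt(X_1\cap\Delta)\cong A_5$, a contradiction.

Hence $\alpha_0=(ab)(cd)$. We get head 9, 10, 11 or 13, unless $\alpha_2=1$ and $\eps_0=\eps_2=1$. In that case the $3$-cycle $(\rho_1\rho_2)^2$ shows that $\{a,d,v_2,v_3\}$ and $\{b,c,u_2,u_3\}$ are cells of $K$. As $\rho_1\rho_2$ is even on each, $z_4\in K$. Also $z_4\in\cA_1$. But $D_1$ is faithful on $\Delta$, a contradiction.

\underline{$|Y_1|=2$.} Here $\alpha_2=(ab)(cd)$, $\alpha_0=(ac)(bd)$ and $\alpha_1\in\langle(cd)\rangle$. Suppose that $\eps_1=1$. Then $X_1$ is one cell, and $D_1$ is faithful on its orbit of size $6$. We find an element of $(K\cap\G_0)\setminus D_1$ in each case.
\begin{itemize}
\item If $\alpha_1=(cd)$, then $\eps_0=0$ and $|aD_0|=5$, so (F) applies.
\item If $\alpha_1=1$ and $\eps_0=0$, then $(\rho_0\rho_1)^2$ is a $3$-cycle on $\{a,c,v_2\}$. Its conjugates by $\rho_2$ and $\rho_2\rho_1$ show that $(b\,u_3v_3)\in K$.
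\item If $\alpha_1=1$ and $\eps_0=1$, then $(\rho_0\rho_1)^2=(a\,v_2)(c\,u_2)$. Its $D_1$-conjugates generate $V$ for the partition $\{a,c,u_2,v_2\},\{b,d,u_3,v_3\}$. As $\rho_0z_4\in V$, we get $z_4\in K$.
\end{itemize}
So $\eps_1=0$ and $\alpha_1=(cd)$. We get head 14, 15 or 16, unless $\eps_0=1$ and $\eps_2=0$. In that case the conjugate of $(\rho_1\rho_2)^2$ by $\rho_0\rho_1\rho_0$ is $(a\,v_3)(b\,v_2)$. This lies in $K\cap\cA_1$ but not in $D_1$.

\underline{$|Y_1|=3$.} Here $\alpha_2=(ab)$ and $\alpha_1=(bc)$. So $r$ is even, $\eps_2=1$ and $\G_0=\Alt(\Omega\setminus\{d\})$. By (G), $\eps_1=0$. Then $|aD_1|=5$, so $\eps_0=0$ by (F). This is head 12.

\underline{$|Y_1|=4$.} Here $\alpha_2=(ab)(cd)$, $\alpha_1=(bc)$ and $X_1=\Omega$. So $\G_0$ has two cells, and $\eps_1=0$. The path $aD_1$ has six points and lies in a $K$-orbit with at most eight. By Proposition~\ref{path}, $K$ contains no $3$-cycle. This excludes four values of $\alpha_0$.
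\begin{itemize}
\item If $\alpha_0=1$ or $\alpha_0=\alpha_2$, the support of $\rho_0$ or of $\rho_0\rho_2$, respectively, meets that of $\rho_1$ only in $v_2$.
\item If $\alpha_0=(ab)$, then (F) applies.
\item If $\alpha_0=(cd)$, then $(\rho_0\rho_1)^3=z_3$. The support of $z_3^{\rho_2}$ meets that of $\rho_1$ only in $v_2$.
\end{itemize}
So $\alpha_0$ is $(ac)(bd)$ or $(ad)(bc)$. One cell of $\G_0$ meets $\Delta$ in $\{u_2,u_3\}$ if $\eps_2=0$, and in $\{a,d,v_2,u_3\}$ if $\eps_2=1$. Proposition~\ref{rules}(c) now leaves heads 17--20.
\end{proof}

\section{The tail}\label{s:tail}

We first record two facts that hold for every head, provided that $\G_{\ge q+2}$ is trivial outside $X_{q+2}$.

The element $(\rho_{q+1}\rho_{q+2})^2$ is a product of two $3$-cycles, and both lie in $\G_{[q,q+2]}$. For $q\le2$, use Proposition~\ref{cycles}(c) with $g=\rho_q$. For $q=3$, use the $3$-cycle $(\rho_3\rho_4)^4$. Every generator preserves $Y_{q+1}$ or $Y_{q+3}$. Hence
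\begin{equation}\label{two}
Y_{q+1}\G_{[i,j]}\text{ is a union of at most two cells of }\G_{[i,j]}\qquad(i\le q,\ j\ge q+2),
\end{equation}
and two cells must separate the pairs.

Secondly, a head with the plain tail preserves a partition into two sets separating the pairs if and only if it is open. For heads 5, 6, 9 and 14, one of the sets consists of the $u_i$. For head 10 add $b,c$ to it, and for heads 21 and 22 add $a,b,e$. We call the two sets \emph{colours}. Conversely, the generators interchanging the two sets would be those with a factor $z_i$. In a closed head, either such a generator has a fixed point, or (heads 15--20) exactly one of them occurs on some circuit of length $2$ or $3$.

\begin{prop}\label{tail}
Up to duality, $\G$ is one of the groups in Theorem~\ref{main}.
\end{prop}
\begin{proof}
By Propositions~\ref{wide}, \ref{q2}, \ref{q0} and~\ref{q1}, $\G$ has a head from Table~\ref{heads}. The set $X_{r-1}$ consists of the pair $Y_{r-1}:=Y_{r-2}\rho_{r-2}$ and one more pair $Y_r$. For $q+2\le t\le r-2$ we have $\rho_t=s_t\theta_t$, where $\theta_t$ is even and is supported on $Y_{t+2}\cup\cdots\cup Y_r$.

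Thus $\theta_{r-2}=1$. By connectedness, $\theta_{r-3}$ or $\rho_{r-1}$ interchanges $Y_{r-1}$ and $Y_r$. After naming $u_r$ and $v_r$ suitably, $(\theta_{r-3},\rho_{r-1})$ is one of
\[(1,s_{r-1}),\quad(z_{r-1},s_{r-1}),\quad(s_{r-1},z_{r-1}),\quad(s_{r-1},s_{r-1}z_{r-1}),\quad(s_{r-1},s_{r-1}).\]
For $t\le r-5$, the string property gives $\theta_t\in\{1,z_{t+2}\}$.

For $q<i\le r-4$, the group $\G_{\ge i}$ induces the symmetric group on the pairs $Y_i,\ldots,Y_r$. Suppose that a subgroup also does so, and contains an element acting on $X_i$ as a product of some but not all of $\tau_i,\ldots,\tau_r$. Taking commutators, we see that it contains all even products of $\tau_i,\ldots,\tau_r$.

If $\theta_{r-4}\ne1$, the string property forces $\theta_{r-4}=\tau_{r-2}\tau_{r-1}$ and $\rho_{r-1}=z_{r-1}$. Apply the last remark to $\G_{[r-5,r-2]}$ and $(\rho_{r-5}\rho_{r-4})^3$. It gives $\rho_{r-1}\in\G_{r-1}$, a contradiction. So $\theta_{r-4}=1$ and $\theta_{r-3}=(\rho_{r-4}\rho_{r-3})^3$. This excludes the fifth possibility above.

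Now let $\theta_t\ne1$. Apply the remark to $(\rho_{t-1}\rho_t)^3$, or to $z_{r-1}$ if $\theta_t=s_{r-1}$. It shows that $\G_{\ge t-1}$ contains all even products of $\tau_{t-1},\ldots,\tau_r$. But $\tau_{t-1}\tau_t\notin D_{t-1}$, since together with $(\rho_{t-1}\rho_t)^2$ it generates $A_4$. So $\tau_{t-1}\tau_t\notin\G_{\le t}$, and $\G_{\le t}$ has two cells in \eqref{two}. Hence the head is open, and $\theta_h=1$ for $h<t$.

Therefore the tail is plain, or the head is open and the tail is (T$_t$), (B) or (C). An open head with the plain tail does not generate $A_n$.

Finally consider head 14 with (T$_3$). Here $(ab)(cd)\in\G_{\le3}$ by \eqref{two}, and $(\rho_2\rho_3)^3=(ab)(cd)z_5$. So $z_5\in\G_{\le3}\cap\G_{\ge2}$, but $z_5\notin D_2$.
\end{proof}

\section{The intersection property}\label{s:ip}

Now let $\G$ be one of the groups in Theorem~\ref{main}. Its generators are distinct even involutions with the string property. By \eqref{two} and the paragraph following it, $\G=A_n$.

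In this section $Y_i=\{u_i,v_i\}$. The set $X_i$ is $Y_i\cup\cdots\cup Y_r$ for $i>q$, and $Y_{q+1}\G_{\ge i}$ for $i\le q$. By \cite[Proposition 2E16]{ARP} and induction on the rank, $\G$ is a string C-group provided that
\begin{equation}\label{ip}
\G_{[i-1,j]}\cap\G_{[i,j+1]}=\G_{[i,j]}\qquad(1\le i\le j\le r-2).
\end{equation}
If the tail is not plain, let $t$ be the label with $\theta_t\ne1$. Then $\theta_t=(\rho_{t-1}\rho_t)^3$, because head 14 with (T$_3$) is excluded.

\begin{prop}
Equation \eqref{ip} holds for $i=j\le q+1$.
\end{prop}
\begin{proof}
It suffices to show that a power $g$ of $\rho_i\rho_{i+1}$ lying in $D_{i-1}$ is trivial. Such a power preserves $Y_{i+2}$.

Let $i\le q$. The points $u_{i+2}$ and $v_{i+2}$ lie in different cycles of $\rho_i\rho_{i+1}$, or are adjacent in a cycle of length at least $4$. So $g$ fixes both. By Table~\ref{heads}, the least common multiple of the lengths of their cycles is the order of $\rho_i\rho_{i+1}$, except for head 4 with $i=1$. There $g$ has order dividing $3$, whereas $|D_0|=20$.

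Let $i=q+1$ and $g\ne1$. Then $g=(\rho_{q+1}\rho_{q+2})^3$. It either interchanges $u_{q+1}$ and $v_{q+1}$, or is trivial on $Y_{q+1}\cup Y_{q+2}$. For $q\ge1$, these two points lie in different $D_q$-orbits, and only the identity of $D_q$ fixes the four points. For $q=0$ we have head 2 and $g=z_1$. This fixes $a$, but it acts on $aD_0$ neither trivially nor as $\rho_1$. So $g\notin D_0$.
\end{proof}

\begin{prop}
Equation \eqref{ip} holds for $i\ge q+1$ and $j\ge q+2$.
\end{prop}
\begin{proof}
Let $g$ belong to the left side. We may multiply it by elements of $\G_{[i,j]}$.

If the tail is plain, we may assume that $g$ preserves every pair. Then $g=1$, or $i=q+1$ and $g=(\rho_{q+1}\rho_{q+2})^3$.

So let the head be open. The part of $\rho_{q+1}$ outside $X_{q+1}$ is trivial, except in head 14, where it equals $(\rho_2\rho_3)^3$. So we may assume that $g$ is supported on $X_i$.

For the tail (T$_t$), we may further assume that $g$ is a product of some of the $\tau_h$. If $j<t$, then $g$ preserves the colours, so $g=1$. If $t<i$, again $g=1$. If $t=i$, then $g$ is $1$ or $z_t=(\rho_t\rho_{t+1})^3$. The latter requires $j>t$, since $\G_{\le t}$ preserves the colour partition outside $X_{t+2}$.

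If $i<t\le j$, multiply $g$ by $\theta_t$ if necessary, so that it is trivial on $X_{j+2}$. For $j=t$ the colours then give $g=1$. For $j>t$, the element $g$ is a product of $\G_{[i,j]}$-conjugates of $\theta_t\theta_t^{\rho_{t+1}}=\tau_{t+1}\tau_{t+2}$.

For the tails (B) and (C), $g$ preserves the colours, so it is determined by its action on the pairs. If $i\le r-4$, this action is induced by an element of $\G_{[i,j]}$; here we use $s_{r-1}=\theta_{r-3}$ when $j\ge r-3$.

The group $D_{r-3}$ has order $8$ and is faithful on the last four pairs. In it, the stabiliser of $\{Y_{r-1},Y_r\}$ is $\langle\rho_{r-3}\rangle$, and that of $Y_{r-3}$ is $\langle\rho_{r-2}\rangle$. This settles $i=j\ge r-3$.

There remains $(i,j)=(r-3,r-2)$. In (B), the groups $\G_{\ge r-3}$ and $D_{r-3}$ induce the same group on the pairs. In (C), we have $\G_{\ge r-3}=\langle s_{r-3}z_{r-1},\rho_{r-2},\rho_{r-1}\rangle\cong\langle z_{r-3}\rangle\times S_4$. This does not contain $z_{r-1}$, so it does not contain $s_{r-1}$. Hence its colour-preserving subgroup induces a proper subgroup of $S_4$ containing $D_{r-3}$, and so equals $D_{r-3}$.
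\end{proof}

\begin{prop}
Equation \eqref{ip} holds for $i\le q$ and $j>i$.
\end{prop}
\begin{proof}
Define $\cA_i$ as in Proposition~\ref{rules}. By \eqref{two}, and since $s_{q+2}\in D_{q+1}$, it is a normal subgroup of $\G_{\ge i}$. It contains every $\rho_h$ with $h\ge3$. So $\G_{\ge i}=\cA_i\G_{[i,j]}$, and it suffices to prove that each $g\in\cA_i\cap\G_{\le j}$ lies in $\G_{[i,j]}$. For an open head, $g$ fixes $d\notin X_1$. So it preserves each colour wherever $\G_{\le j}$ preserves the colour partition.

\underline{$j\ge q+2$.} By \eqref{two}, $\G_{[i,j]}$ contains every even permutation of $O=Y_{q+1}\G_{[i,j]}$ that preserves its cells.

If the head is open, multiply $g$ by $\theta_t$ if necessary, which happens only when $t\le j$, so that it is supported on $O$. Either $O$ is one cell, or its cells are given by the colours and $g$ preserves them.

For heads 3, 4 and 15--20, the group $\G_{\ge i}$ has two cells in $X_i$. So $g$ is supported on $O$ and preserves its cells.

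For the remaining closed heads, $O$ is one cell. The group $\cA_i\cap\G_{[i,j]}$ contains an element acting on $X_{j+2}$ as $z_{j+2}$, namely $(\rho_1\rho_2)^3$ in head 13 and $\rho_{q+1}$ otherwise. So again we may assume that $g$ is supported on $O$.

\underline{$3\le j\le q+1$.} For heads 4, 21 and 22 we have $j=3$. Here $g$ preserves the two cells of $\G_{\ge i}$ (head 4) or the two colours, so it is trivial on $X_5$. After multiplication by $\rho_3=s_3$ if necessary, it is even on each of the two parts of $X_i\setminus X_5$. The $\G_{[i,3]}$-conjugates of the $3$-cycle $(\rho_2\rho_3)^2$ generate all such permutations.

For heads 5--8, 23 and 24, the group $\G_{\le2}$ is trivial outside the $\G_{\le j}$-orbit $Q=\{a,b,c,d,v_2,\ldots,v_{j+1}\}$. Multiplying by an element of $\G_{[3,j]}\le\cA_i$, we may assume that $g$ is supported on $Q\cap X_i$. This set is a cell of $\G_{[i,j]}$, because of the $3$-cycle $(\rho_2\rho_3)^2$, or $(\rho_3\rho_4)^4$ when $i=3$.

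\underline{$(i,j)=(1,2)$.} For heads 3, 9, 10 and 11, either $g$ or $g\rho_2$ is supported on $\{a,v_2,v_3\}$, and so is a power of $(\rho_1\rho_2)^2$. For head 4, $g$ is trivial or is $(a\,u_3)(v_2v_3)=(\rho_1\rho_2)^6$. For head 16, $g$ preserves $\{a,b,v_2,v_3\}$ and the two cells of $\G_0$. So it is trivial or is $(a\,v_2)(b\,v_3)=(\rho_1\rho_2)^2$.

For heads 5--8, 12--15, 17, 23 and 24, number the path $v_2D_0$ as $0,1,4,2,3$, starting at $v_2$, and put $v_3=\infty$. On this projective line over $\mathbb{F}_5$, the generators $\rho_0,\rho_1,\rho_2$ act as $x\mapsto-x$, $x\mapsto1-x$ and $x\mapsto\lambda/x$. The following table gives a group containing $\G_{\le2}$, and an object preserved by both $g$ and $D_1$. In each row the stabiliser of the object has order $|D_1|$, so $g\in D_1$.
\[\begin{array}{|l|c|l|l|c|}\hline
\text{Heads}&\lambda&\text{Group}&\text{Object}&|D_1|\\ \hline
5,7,23&4&PSL(2,5)&d&10\\
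6,8,24&1&PSL(2,5)&\{b,c,d\}&6\\
12&4&PSL(2,5)\times\langle(u_2u_3)z_4\rangle&d&20\\
13&1&PSL(2,5)\times\langle(u_2u_3)z_4\rangle&\{b,c,d\}&12\\
14,15&3&PGL(2,5)&\{c,d\}&8\\
17&2&PGL(2,5)&\{\{a,d,v_2\},\{b,c,v_3\}\}&12\\ \hline
\end{array}\]
In the last two rows, the action outside the line is determined by the sign of the action on it.

For heads 18--22 we work on the eight points outside $X_4$. An element of $\G_0\cap\G_{\le2}$ that is trivial on them preserves the two cells or colours, so it is trivial. The group $V$ of a partition is regular on the sixteen $2$-sets that meet both parts. So if $H$ preserves the partition and one such $2$-set, then $H$ is the stabiliser of that $2$-set in $VH$.
\begin{itemize}
\item In head 18, take $\{a,d,v_2,u_3\}$ as one part. Then $\rho_0\rho_2\in V$.
\item In heads 19 and 20, take $\{a,d,u_2,v_2\}$. Then $\rho_0\in V$.
\item In head 21, take $\{a,b,e,u_3\}$. Then $\rho_0\rho_2\in V$.
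\end{itemize}
In these cases $g\in VD_1$. Both $g$ and $D_1$ preserve $\{d,e\}$ in head 21, and $\{u_2,u_3\}$ in the others. For head 20 this is because $g$ preserves the chosen partition and also the set $\{a,d,v_2,u_3\}$. Thus $g\in D_1$.

In head 22, with the same partition as in head 21, we have $\rho_2\in V$, so $g\in VD_0$. If $g\ne1$, then $g=(a\,u_3)(v_2v_3)$. So $(be)(cd)$ lies in $VD_0$, and hence in $D_0$, since it preserves $Y_3$. But only the identity of $D_0$ fixes both $a$ and $v_2$.
\end{proof}

So all the groups listed are string C-groups, and it remains to count them. Each has a $3$-cycle in $\G_{\le5}$ and none in $\G_{\ge r-6}$. So none is isomorphic to the dual of a listed group.

An isomorphism between two of them is induced by an isomorphism of their graphs, since $\mathrm{Aut}(A_n)=S_n$. It preserves the pairs, because for $i$ near $r/2$ the pair $Y_i$ is the intersection of the supports of $(\rho_{i-2}\rho_{i-1})^2$ and $(\rho_i\rho_{i+1})^2$. So it preserves $q$. It also preserves $v_{q+1}$, which is the point of $Y_{q+1}$ moved by $\rho_q$ if $q\le2$, and the one in a $D_3$-orbit of size $3$ if $q=3$. Reading the graph from this point recovers the head and the tail. Hence the listed groups are pairwise nonisomorphic.

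If $r$ is odd, each open head has $(r-1)/2$ tails. If $r$ is even, head 9 has $r/2$ tails, and heads 5, 6 and 14 have $r/2-1$ each. The totals are as follows.
\[\begin{array}{|c|c|l|l|c|}\hline
n&r&\text{Open heads}&\text{Closed heads}&\text{Total}\\ \hline
2r+2&\text{odd}&9,10,14,21,22&11,15\text{--}20&(5n+8)/4\\
2r+1&\text{even}&5,6&1\text{--}4,7,8&(n+7)/2\\
2r+2&\text{even}&9,14&12,13,23,24&(n+4)/2\\
2r+1&\text{odd}&5,6&\text{none}&(n-3)/2\\ \hline
\end{array}\]
Together with Proposition~\ref{tail}, this proves Theorem~\ref{main}.

\end{document}
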